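\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}

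\begin{document}

\title[Algebraic stability of volume preserving maps]{Algebraic stability and degree growth of volume preserving birational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellon and Viallet conjectured that the degrees of the iterates of a birational map satisfy a linear recurrence. This is true for surfaces, by the stabilisation theorem of Diller and Favre, and false in general. We determine the dimensions and regularities for which it holds for the volume preserving maps of Calabi--Yau pairs. In regularity at most zero, we extend the Diller--Favre theorem to all dimensions. In every positive regularity and every dimension at least three, we give counterexamples. We also prove that every Cremona transformation preserving a non-uniruled hypersurface has an algebraically stable model, so that its first dynamical degree is an algebraic integer.
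\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The work of Bellon and Viallet on algebraic entropy~\cite{BV99} raises the following question.

\medskip
\begin{center}
\emph{For which birational maps $f$ does the sequence $\deg(f^n)$ satisfy a linear recurrence?}
\end{center}
\medskip

\noindent They conjectured that it always does, and that the \emph{first dynamical degree} $\lambda_1(f)=\lim\deg(f^n)^{1/n}$ is always an algebraic integer. Both properties follow if $f$ becomes \emph{algebraically stable} after a blow-up, that is, if pulling back divisor classes commutes with iteration. Three results describe the general situation.
\begin{enumerate}
\item Every birational self-map of a surface becomes algebraically stable after a blow-up (Diller and Favre~\cite[Theorem~0.1]{DF01}).
\item There is a monomial Cremona transformation of $\PP^3$ whose degrees satisfy no linear recurrence (Hasselblatt and Propp~\cite{HP07}; see also~\cite{BK08}).
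\item There is a Cremona transformation of $\PP^3$ with transcendental first dynamical degree (Bell, Diller, Jonsson and Krieger~\cite{BDJK24}).
\end{enumerate}

The problem that remains is to find geometric conditions under which~(1) survives in higher dimension. The positive results that we know of concern maps of a special shape. Stable models have been constructed for explicit families~\cite{BK04} and for certain monomial maps~\cite{JW11}. The dynamical degrees of polynomial automorphisms of $\mathbb{A}^3$ are algebraic~\cite{DaF21}. The methods of Halburd~\cite{Hal17} and of Alonso, Suris and Wei~\cite{ASW23} compute the degrees of a given map once the orbits of its contracted divisors are known. In higher dimension these orbits have to be found case by case; see for instance~\cite{WGR26}.

We study maps that preserve a volume form with logarithmic poles. These are the volume preserving self-maps of \emph{Calabi--Yau (CY) pairs} $(X,\Delta)$, whose birational geometry is investigated in~\cite{CK16,ACM23}. For non-invertible maps of surfaces, the relation between invariant forms and stability was worked out by Diller and Lin~\cite{DL16}. An invariant form alone does not guarantee a recurrence, since the map in~(2) preserves $\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dz}{z}$ up to sign. We show that the dividing line is whether the poles of the form meet on a log resolution.

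If they do not meet, Theorem~A provides a stable model and a recurrence, in every dimension. This applies to all Cremona transformations of $\PP^3$ that preserve a quartic surface with Du Val singularities. Theorem~C shows that the recurrence can fail as soon as two poles meet. Theorem~B needs no volume form: it provides a stable model for every Cremona transformation that preserves a non-uniruled hypersurface, of any degree and with any singularities.

The proofs follow the orbit of a contracted divisor as a sequence of valuations. An invariant volume form bounds their log discrepancies. When the poles are disjoint, the valuations that satisfy this bound are arranged, with finitely many exceptions, in chains indexed by the prime divisors of the polar locus. The map moves the chains around and shifts them. The stable model is obtained by extracting finitely many of these valuations.

All varieties are defined over $\CC$ and have dimension $d\geq2$, unless otherwise stated. Section~\ref{sec:prelim} recalls a criterion for stability and the results of the minimal model program (MMP) that we use. Section~\ref{sec:val} describes the chains and the orbits. Theorems~A, B and~C are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}.

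\subsection{Pairs and algebraic stability}

By a \emph{valuation} we mean a divisorial valuation of $\CC(X)$ with value group $\ZZ$. We identify a prime divisor $E$ with $\ord_E$. The centre $c_X(v)$ of a valuation $v$ is a scheme-theoretic point of $X$, and $v$ is \emph{exceptional over $X$} if this point has codimension at least~$2$. A map $f\in\Bir(X)$ acts on valuations by $(fv)(\varphi)=v(f^*\varphi)$. It \emph{contracts} a prime divisor $E\subset X$ if $fE$ is exceptional over $X$. It \emph{preserves} a reduced divisor if it permutes the valuations given by its components.

\begin{dfn}
A \emph{pair} $(X,\Delta)$ consists of a normal projective variety $X$ and an effective $\QQ$-divisor $\Delta$ such that $K_X+\Delta$ is $\QQ$-Cartier. We write $A_{X,\Delta}(v)=1+a(v,X,\Delta)$ for the log discrepancy, and we use the terms klt, plt, dlt and lc as in~\cite{KM98}. A map $f\in\Bir(X)$ is \emph{crepant} if $A_{X,\Delta}(fv)=A_{X,\Delta}(v)$ for all $v$. A \emph{CY pair} is an lc pair with $K_X+\Delta\sim_\QQ0$. Its crepant self-maps are called \emph{volume preserving}.
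\end{dfn}

If $\Delta=-\operatorname{div}\omega$ for a rational volume form $\omega$, then $f$ is volume preserving exactly when $f^*\omega$ is a constant multiple of $\omega$ \cite[Remark~1.7]{CK16}.

\begin{dfn}
Let $(X,\Delta)$ be an lc pair. On a log resolution, consider the prime divisors of log discrepancy zero, and let $m\geq0$ be the largest number of them that pass through one point. The \emph{regularity} of the pair is $\reg(X,\Delta)=m-1$.
\end{dfn}

Thus $-1\leq\reg(X,\Delta)\leq d-1$. We have $\reg(X,\Delta)\leq0$ if and only if only finitely many valuations have log discrepancy zero. This holds for plt pairs, and in particular for canonical pairs.

\begin{dfn}
Let $f\in\Bir(X)$, and let $p$ and $q=f\circ p$ be the projections from a resolution of its graph. For a Cartier divisor $H$ on $X$, set
\[
\deg_H(f)=q^*H\cdot(p^*H)^{d-1}.
\]
If $X$ is $\QQ$-factorial, then $f^*=p_*q^*$ acts on $\QQ$-divisors and on the space $N^1(X)$ of their numerical classes. We say that $f$ is \emph{algebraically stable on $X$} if $(f^n)^*=(f^*)^n$ on $N^1(X)$ for all $n\geq1$.
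\end{dfn}

For $H$ ample, the sequence $\deg_H(f^n)$ is independent of $H$ and of the birational model, up to bounded factors~\cite{Dan20}. Its exponential growth rate is $\lambda_1(f)$. The dynamical degree $\lambda_{d-1}(f)$ equals $\lambda_1(f^{-1})$.

\subsection{Main results}

\begin{thmA}
Let $(X,\Delta)$ be an lc pair with $\reg(X,\Delta)\leq0$, and let $f\in\Bir(X)$ be crepant. Then the following hold.
\begin{enumerate}[(1)]
\item There are a $\QQ$-factorial plt pair $(X',\Delta')$ and a birational morphism $\rho\colon X'\to X$, with $K_{X'}+\Delta'=\rho^*(K_X+\Delta)$, such that $f$ is algebraically stable on $X'$.
\item For every ample divisor $H$ on $X$, the sequence $\deg_H(f^n)$ satisfies a monic linear recurrence with integer coefficients.
\item The numbers $\lambda_1(f)$ and $\lambda_{d-1}(f)$ are algebraic integers.
\end{enumerate}
\end{thmA}

\begin{cor}\label{cor:Pd}
Let $D\subset\PP^d$ be a hypersurface of degree $d+1$ with canonical singularities. For every Cremona transformation $f$ that preserves $D$, the series $\sum_{n\geq0}\deg(f^n)z^n$ is a rational function, and $\lambda_1(f)$ is an algebraic integer.
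\end{cor}

\begin{rem}
For klt pairs Theorem~A is well known: $f$ is an isomorphism in codimension one on a terminal model of the pair. Nothing of the kind is true in regularity zero. In Example~\ref{exa:pell}, a map preserving a nodal quartic contracts a divisor on every model that dominates $\PP^3$.
\end{rem}

\begin{thmB}
Let $Y$ be a smooth projective variety, $D\subset Y$ a smooth divisor, possibly disconnected, and $f\in\Bir(Y)$ a map that preserves $D$. Assume one of the following:
\begin{enumerate}[(i)]
\item $K_Y+D$ is pseudo-effective;
\item $Y$ is rationally connected and some component of $D$ is not uniruled.
\end{enumerate}
Then $f$ is algebraically stable on a $\QQ$-factorial klt projective variety birational to $Y$. The numbers $\lambda_1(f)$ and $\lambda_{d-1}(f)$ are algebraic integers, and there is an integer $k\geq0$ such that
\[
\deg_H(f^n)\asymp n^k\lambda_1(f)^n
\]
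for every ample divisor $H$ on $Y$.
\end{thmB}

\begin{rem}
\begin{enumerate}[(1)]
\item By resolution of singularities, Theorem~B applies to every Cremona transformation that preserves a non-uniruled hypersurface. For $d=3$ it covers all dynamical degrees. Hence, if a Cremona transformation of $\PP^3$ has a transcendental dynamical degree, all its periodic surfaces are uniruled.
\item The stable model in Theorem~B need not dominate $Y$. We obtain a recurrence for the degrees on that model, and we do not claim one for the degrees on $Y$.
\end{enumerate}
\end{rem}

\begin{thmC}
Let $d\geq3$ and $1\leq r\leq d-1$. There are a log smooth CY pair $(X,D)$ of dimension $d$ and regularity $r$, with $K_X+D\sim0$, a volume preserving map $f\in\Bir(X)$, and an ample divisor $H$, such that $\deg_H(f^n)$ satisfies no linear recurrence. In particular, $f$ is not algebraically stable on any $\QQ$-factorial model that dominates $X$.
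\end{thmC}

Together with the theorem of Diller and Favre, Theorems~A and~C give the following answer. \emph{The degree sequences of all volume preserving self-maps of all CY pairs of dimension $d$ and regularity $r$ satisfy linear recurrences if and only if $d\leq2$ or $r\leq0$.}

\begin{rem}
The new case of Theorem~C is $r=1$; for $r\geq2$ one can also start from the monomial map of~\cite{HP07}. Theorem~C concerns recurrences only. We do not know whether $\lambda_1(f)$ can be transcendental in regularity one.
\end{rem}

\section{Algebraic stability and the MMP}\label{sec:prelim}

We begin with the standard criterion for stability, which goes back to Forn{\ae}ss and Sibony~\cite{FS95}, in valuative form.

\begin{lem}\label{lem:criterion}
Let $X$ be a $\QQ$-factorial projective variety and $f\in\Bir(X)$. Suppose that $f$ is defined at $c_X(f^nE)$ for every prime divisor $E\subset X$ and every $n\geq1$. Then $f$ is algebraically stable on $X$.
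\end{lem}

\begin{proof}
Let $L$ be a $\QQ$-divisor. By definition, the coefficient of $E$ in $(f^n)^*L$ is $(f^nE)(L)$. On the open set where $f$ is defined, $f^*L$ is the usual pull-back. So $v(f^*L)=(fv)(L)$ whenever $f$ is defined at $c_X(v)$. Taking $v=f^nE$, we find that $E$ has the same coefficient in $(f^n)^*f^*L$ and in $(f^{n+1})^*L$.
\end{proof}

\begin{lem}\label{lem:consequences}
Suppose that $f$ is algebraically stable on a $\QQ$-factorial projective variety $X$. Let $\chi$ be the characteristic polynomial of $f^*$ on $N^1(X)$.
\begin{enumerate}[(1)]
\item The polynomial $\chi$ has integer coefficients.
\item For every Cartier divisor $H$ on $X$, the sequence $\deg_H(f^n)$ satisfies the recurrence given by $\chi$.
\item The spectral radius of $f^*$ is $\lambda_1(f)$, and it is an algebraic integer. For some integer $k\geq0$, we have $\deg_H(f^n)\asymp n^k\lambda_1(f)^n$ for all ample $H$.
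\end{enumerate}
\end{lem}

\begin{proof}
The classes of Cartier divisors form a lattice $\Lambda\subset N^1(X)$. The classes of integral Weil divisors form a lattice $\Lambda'$, since they are the image of the N\'eron--Severi group of a resolution. Every $(f^*)^n=(f^n)^*$ maps $\Lambda$ into $\Lambda'$. Hence $\ZZ[f^*]$ is a finitely generated abelian group, which proves~(1). Statement~(2) follows from $\deg_H(f^n)=(f^*)^nH\cdot H^{d-1}$ and the Cayley--Hamilton theorem.

Let $H$ be ample. The operator $(f^n)^*$ sends nef classes to pseudo-effective classes, and on the pseudo-effective cone the linear form $\alpha\mapsto\alpha\cdot H^{d-1}$ is comparable to a norm. Since $H\pm\alpha$ is nef for all small $\alpha$, we get $\deg_H(f^n)\asymp\|(f^*)^n\|$. Now~(3) follows from~(1) and the Jordan normal form.
\end{proof}

\begin{say}[Results from the MMP]\label{say:mmp}
We use the following statements.
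\begin{enumerate}[(a)]
\item For every lc pair $(X,\Delta)$, there are a $\QQ$-factorial dlt pair $(X_1,\Delta_1)$ and a birational morphism $X_1\to X$ such that $K_{X_1}+\Delta_1$ is the pull-back of $K_X+\Delta$ \cite[Theorem~1.34]{Kol13}.
\item Let $h\colon Y\to X$ be a birational morphism of normal projective varieties and $(Y,\Gamma)$ a $\QQ$-factorial dlt pair. Suppose that $K_Y+\Gamma$ is $\QQ$-linearly equivalent over $X$ to an effective $h$-exceptional divisor $F$. Then a $(K_Y+\Gamma)$-MMP over $X$ with scaling of an ample divisor terminates, and it contracts every component of $F$ \cite[Theorem~1.8]{Bir12}.
\item Let $(Y,\Gamma)$ be a $\QQ$-factorial dlt pair, and run a $(K_Y+\Gamma)$-MMP with scaling of an ample divisor. If $K_Y+\Gamma$ is not pseudo-effective, it ends with a Mori fibre space. If $K_Y+\Gamma$ is pseudo-effective, then after finitely many steps the log canonical class lies in the closure of the movable cone. See \cite[Corollary~1.3.3]{BCHM10} and \cite[Theorem~2.3]{Fuj11}.
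\end{enumerate}
We need neither termination of flips nor abundance.
\end{say}

\section{Valuations of log discrepancy at most one}\label{sec:val}

\begin{say}[Setting]\label{say:setting}
In this section $(X,\Delta)$ is a $\QQ$-factorial plt pair, and $f\in\Bir(X)$ preserves $\lfloor\Delta\rfloor$. We assume given a set $\cV$ of valuations such that:
\begin{enumerate}[(i)]
\item $\cV$ contains all prime divisors of $X$;
\item $f\cV\subset\cV$;
\item $A_{X,\Delta}(v)\leq1$ for all $v\in\cV$.
\end{enumerate}
For a crepant map one can take $\cV=\{A_{X,\Delta}\leq1\}$. The proof of Theorem~B requires a different choice.
\end{say}

\subsection{The chains}

Choose a log resolution $\pi\colon Y\to X$ and write
\[
K_Y+Z+\Theta=\pi^*(K_X+\Delta),
\]
where $Z$ is the strict transform of $\lfloor\Delta\rfloor$. Since the pair is plt, $Z$ is smooth and all coefficients of $\Theta$ are less than~$1$. We may assume that the components of $\Theta$ with positive coefficient are pairwise disjoint. Indeed, the procedure of \cite[Proposition~2.36]{KM98} achieves this by blowing up intersections of such components, and these are transverse to $Z$.

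Let $N$ be the simple normal crossing divisor formed by the exceptional divisors of $\pi$ and the strict transform of $\Supp\Delta$. Let $Z^{(1)}$ be the set of codimension one points of $Z$. For each $\xi\in Z^{(1)}$, fix regular parameters $x,y$ of $\OO_{Y,\xi}$ such that $y$ is an equation of $Z$. If a second component of $N$ passes through $\xi$, we take $x$ to be an equation of it. Let $b(\xi)<1$ be the coefficient of $(x=0)$ in $\Theta$.

For coprime positive integers $w$ and $j$, let $v_{\xi,w,j}$ be the monomial valuation centred at $\xi$ that gives $x$ weight $w$ and $y$ weight $j$. Its log discrepancy does not depend on $j$:
\begin{equation}\label{eq:A}
A_{X,\Delta}(v_{\xi,w,j})=w\bigl(1-b(\xi)\bigr).
\end{equation}

The next lemma is a valuative version, for plt pairs, of \cite[Proposition~3.1]{ACM23}. That result shows that a volume preserving divisorial contraction to a canonical pair with terminal boundary is centred at a divisor of the boundary.

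\begin{lem}\label{lem:chains}
There is an integer $w_0$ with the following property. If $v$ is exceptional over $Y$ and $A_{X,\Delta}(v)\leq1$, then $v=v_{\xi,w,j}$ for some $\xi\in Z^{(1)}$, some $w\leq w_0$ and some $j$.
\end{lem}

\begin{proof}
Let $\xi=c_Y(v)$ have codimension $m\geq2$. Choose regular parameters $x_1,\dots,x_m$ at $\xi$ that include equations of the components of $N$ through $\xi$. If $\xi\in Z^{(1)}$, take the parameters fixed above. Let $b_i$ be the coefficient of $(x_i=0)$ in $Z+\Theta$, and let $G=(x_1\cdots x_m=0)$. Working near $\xi$, we have
\[
1\ \geq\ A_{X,\Delta}(v)\ =\ A_{Y,G}(v)+\sum_{i=1}^m(1-b_i)\,v(x_i).
\]
Here $A_{Y,G}(v)$ is a non-negative integer and $v(x_i)\geq1$. An index with $b_i\leq0$ contributes at least $1$ to the sum, and an index with $0<b_i<1$ contributes a positive amount. There is at most one index of the second kind, so at most one index has $b_i<1$. Also, at most one index has $b_i=1$. Hence $m=2$ and $\xi\in Z^{(1)}$. The sum is positive, so $A_{Y,G}(v)=0$.

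The valuation $v$ is reached by repeatedly blowing up its centre \cite[Lemma~2.45]{KM98}. Since $A_{Y,G}(v)=0$, each centre blown up is an intersection point of two components of the total transform of $G$. So $v$ is monomial. The bound on $w$ follows from~\eqref{eq:A}, because $b(\xi)$ takes finitely many values.
\end{proof}

\subsection{The shift}

For $\xi\in Z^{(1)}$ and an integer $J\geq0$, let $\OO_{\xi,J}$ be the localisation of $\OO_{Y,\xi}[y/x^J]$ at the maximal ideal $(x,y/x^J)$. This is the local ring obtained by blowing up $J$ times the point of the strict transform of $Z$ that lies over $\xi$. It is regular, with parameters $x$ and $y/x^J$, and its quotient by $y/x^J$ is $\OO_{Z,\xi}$. For $J\geq1$, the divisor $(x=0)$ of $\Spec\OO_{\xi,J}$ is the valuation $v_{\xi,1,J}$. The valuation $v_{\xi,w,j}$ dominates $\OO_{\xi,J}$ if and only if $j>Jw$.

\begin{lem}\label{lem:leading}
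Let $\xi\in Z^{(1)}$ and $\varphi\in\CC(X)^*$. Let $\alpha$ be the order of $\varphi$ along the component of $Z$ through $\xi$, and let $\beta=\ord_\xi\bigl((\varphi/y^\alpha)|_Z\bigr)$. Then $\varphi/(x^\beta y^\alpha)$ is a unit of $\OO_{\xi,J}$ for all large $J$.
\end{lem}

\begin{proof}
We may assume that $\varphi\in\OO_{Y,\xi}$. Then $\varphi=y^\alpha(x^\beta u+y\psi)$, where $u,\psi\in\OO_{Y,\xi}$ and $u$ is a unit. So $\varphi/(x^\beta y^\alpha)=u+x^{J-\beta}(y/x^J)\psi$, and this is a unit for $J\geq\beta$.
\end{proof}

Since $f$ permutes the components of $Z$, it is a local isomorphism of $Y$ at their generic points. It induces a birational self-map $g$ of $Z$, which is defined at every point of $Z^{(1)}$.

\begin{lem}\label{lem:shift}
Let $\xi\in Z^{(1)}$ and $\xi'=g(\xi)$.
\begin{enumerate}[(1)]
\item For all large $J$, the map $f^*$ restricts to a local homomorphism $\OO_{Y,\xi'}\to\OO_{\xi,J}$.
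\item Suppose that $\xi'\in Z^{(1)}$, and let $x',y'$ be the parameters at $\xi'$. There is an integer $c(\xi)$ such that, for all large $J$,
\begin{equation}\label{eq:shift}
f^*x'=x\cdot\text{unit},\qquad f^*y'=x^{c(\xi)}y\cdot\text{unit}\qquad\text{in }\OO_{\xi,J}.
\end{equation}
For such $J$ and for $0\leq J'\leq J+c(\xi)$, the map $f^*$ restricts to a local homomorphism $\OO_{\xi',J'}\to\OO_{\xi,J}$.
\item With finitely many exceptions, every valuation $v_{\xi,w,j}$ that belongs to $\cV$ has the following property: $\xi'\in Z^{(1)}$ and
\[
fv_{\xi,w,j}=v_{\xi',\,w,\,j+wc(\xi)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Spec R\subset Y$ be an affine neighbourhood of $\xi'$. Apply Lemma~\ref{lem:leading} to $f^*\varphi$, where $\varphi$ runs over a finite set of nonzero generators of $R$. We have $\alpha\geq0$. If $\alpha=0$ then $\beta\geq0$, because $(f^*\varphi)|_Z=g^*(\varphi|_Z)$ is regular at $\xi$. In either case $x^\beta y^\alpha\in\OO_{\xi,J}$ for large $J$. Thus $f$ induces a morphism $\Spec\OO_{\xi,J}\to Y$. It agrees with $g$ on $\Spec\OO_{Z,\xi}$, so it sends the closed point to $\xi'$.

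(2) In this case $g$ is a local isomorphism at $\xi$. So $f^*x'$ has $(\alpha,\beta)=(0,1)$, while $f^*y'$ has $\alpha=1$. Let $c(\xi)$ be the value of $\beta$ for $f^*y'$. Then~\eqref{eq:shift} is Lemma~\ref{lem:leading}. Up to a unit, $f^*(y'/x'^{J'})$ equals $x^{J+c(\xi)-J'}(y/x^J)$, which lies in the maximal ideal of $\OO_{\xi,J}$. Together with~(1), this gives the last assertion.

(3) Fix a large $J$. By Lemma~\ref{lem:chains}, only finitely many $v_{\xi,w,j}\in\cV$ have $j\leq Jw$. Let $v$ be any of the others. By~(1), the centre of $fv$ on $Y$ is $\xi'$. This point is not a generic point of $Z$, so $fv$ is exceptional over $Y$. Since $fv\in\cV$, Lemma~\ref{lem:chains} shows that $\xi'\in Z^{(1)}$ and that $fv$ is monomial in $x',y'$. Its weights are given by~\eqref{eq:shift}.
\end{proof}

\subsection{The orbits}

Let $W$ be the set of codimension two points $\zeta\in X$ such that $f$ is a local isomorphism of $X$ at each of the points $\zeta$, $f(\zeta)$, $f(f(\zeta))$, and so on. Clearly $f(W)\subset W$.

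\begin{pro}\label{pro:orbits}
Let $v\in\cV$ and $v_n=f^nv$. Then one of the following holds.
\begin{enumerate}[(a)]
\item The set $\{v_n\mid n\geq0\}$ contains only finitely many valuations that are exceptional over $X$.
\item The centre $c_X(v_n)$ lies in $W$ for all large $n$.
\item There is a periodic orbit $\cC\subset Z^{(1)}$ of $g$ such that, for large $n$,
\[
v_n=v_{\xi_n,w,j_n},\qquad\text{with }\ \xi_n\in\cC\ \text{ and }\ j_n\to\infty.
\]
Moreover, $\sum_{\xi\in\cC}c(\xi)>0$ and $\pi(\cC)\cap W=\emptyset$.
\end{enumerate}
\end{pro}

\begin{proof}
Assume that~(a) fails. Then the orbit is infinite, so the $v_n$ are pairwise distinct. The map $f$ contracts finitely many divisors of $X$, and each occurs at most once in the sequence. After the last such occurrence, a divisor of $X$ can only be followed by divisors of $X$. Hence $v_n$ is exceptional over $X$ for all large $n$. As $\pi$ has finitely many exceptional divisors, $v_n$ is also exceptional over $Y$ for large $n$. By Lemma~\ref{lem:chains} we can write $v_n=v_{\xi_n,w_n,j_n}$.

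Let $\Xi\subset Z^{(1)}$ be the set of points at which $\pi$ or $f\colon Y\dashrightarrow Y$ is not a local isomorphism. It is finite, because both maps are local isomorphisms at the generic points of $Z$. We have $\xi_{n+1}=g(\xi_n)$ for all large $n$. This is clear if $\xi_n\notin\Xi$, and it follows from Lemma~\ref{lem:shift}(3) if $\xi_n\in\Xi$.

If $\xi_n\notin\Xi$ for all large $n$, then~(b) holds. Otherwise some point of $\Xi$ occurs infinitely often, and $\xi_n$ eventually runs through a periodic orbit $\cC$ of $g$. Applying Lemma~\ref{lem:shift}(3) to the points of $\cC$, we get
\[
w_{n+1}=w_n,\qquad j_{n+1}=j_n+w_n\,c(\xi_n)
\]
for all large $n$. The $j_n$ are positive and the $v_n$ are distinct, so $\sum_{\xi\in\cC}c(\xi)>0$ and $j_n\to\infty$. Finally, if $\pi(\cC)$ meets $W$, then some $c_X(v_n)$ lies in $W$, and~(b) holds.
\end{proof}

\section{Proof of Theorem~A}\label{sec:A}

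We first explain the argument when $X=\PP^3$ and $\Delta=D$ is a smooth quartic. For each curve $\xi\subset D$ there is one chain $v_{\xi,1,1},v_{\xi,1,2},\dots$, obtained by blowing up $\xi$ again and again inside the strict transform of $D$. The restriction $g$ of $f$ to $D$ permutes the curves. The shift $c(\xi)$ is the order along $\xi$ of the derivative of $f$ in the direction normal to $D$.

The orbit of a contracted surface can behave in three ways. It may come back to $\PP^3$ as a surface, and then we extract the valuations in between. It may follow a curve with infinite orbit under $g$, and then it eventually leaves the indeterminacy locus for good. Or it may climb for ever up the chains over a periodic curve. The last case cannot be removed by blowing up. However, Lemma~\ref{lem:shift}(2) shows that $f$ is a morphism at the top of these chains, provided that we cut them at compatible heights.

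The following example shows that infinite orbits of exceptional valuations do occur.

\begin{exa}\label{exa:pell}
Let $D=(Ax_3^2+Bx_3+C=0)\subset\PP^3$, where $A,B,C\in\CC[x_0,x_1,x_2]$ are general forms of degrees $2$, $3$ and $4$. Let $G\in\CC[x_0,x_1,x_2]$ be a general linear form. Let $f$ fix $x_0,x_1,x_2$ and act on $x_3$ by the M\"obius transformation with matrix
\[
M=\begin{pmatrix}AG-B&-C\\A&AG\end{pmatrix}.
\]
This is one of the maps fixing $D$ pointwise that are described in \cite[Theorem~B]{ACM23}. We have $\det M=Aq$, where $q=AG^2-BG+C$ is an irreducible quartic. The trace $2AG-B$ is nonzero modulo $q$. So $M^n$ has rank one modulo $q$ for all $n\geq1$, and every positive iterate of $f$ contracts the cone $(q=0)$. The orbit of this cone is infinite, and therefore $f$ contracts a divisor on every model that dominates $\PP^3$.
\end{exa}

\begin{thm}\label{thm:stable}
In the setting of Paragraph~\ref{say:setting}, there are a $\QQ$-factorial plt pair $(X',\Delta')$ and a birational morphism $\rho\colon X'\to X$, with $K_{X'}+\Delta'=\rho^*(K_X+\Delta)$, such that $f$ is algebraically stable on $X'$.
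\end{thm}

\begin{proof}
\textsc{Step 1.} We choose the valuations to be extracted.

Apply Proposition~\ref{pro:orbits} to the finitely many divisors of $X$ contracted by $f$. Let $P\subset Z^{(1)}$ be the union of the periodic orbits that arise from case~(c). There are arbitrarily large positive integers $J(\xi)$, for $\xi\in P$, such that
\begin{equation}\label{eq:heights}
J(g(\xi))\leq J(\xi)+c(\xi).
\end{equation}
Indeed, on a cycle $\xi_0,\dots,\xi_{p-1}$ we can take $J(\xi_i)=J_0+c(\xi_0)+\dots+c(\xi_{i-1})$ with $J_0$ large. Then~\eqref{eq:heights} holds at $\xi_{p-1}$ because the sum of $c$ over the cycle is positive. We fix the $J(\xi)$ large enough for Lemma~\ref{lem:shift}(2), and set $R_\xi=\OO_{\xi,J(\xi)}$. Thus $f^*$ restricts to local homomorphisms
\begin{equation}\label{eq:local}
R_{g(\xi)}\to R_\xi\qquad(\xi\in P).
\end{equation}

Call a valuation \emph{settled} if its centre on $X$ lies in $W$, or if it dominates $R_\xi$ for some $\xi\in P$. If $v$ is settled, then so is $fv$. Let $\Sigma$ consist of:
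\begin{itemize}
\item the valuations in the forward orbits of the contracted divisors that are exceptional over $X$ and not settled;
\item the valuations $e_\xi=v_{\xi,1,J(\xi)}$, for $\xi\in P$.
\end{itemize}
By Proposition~\ref{pro:orbits}, the set $\Sigma$ is finite. No element of $\Sigma$ is settled: the valuation $e_\xi$ does not dominate $R_\xi$, and its centre $\pi(\xi)$ does not lie in $W$. Every element of $\Sigma$ has log discrepancy in $(0,1]$. For $e_\xi$ this follows from~\eqref{eq:A}, because some $v_{\xi,w,j}$ belongs to $\cV$.

\smallskip
\textsc{Step 2.} We construct $X'$.

Starting from $Y$, perform the $J(\xi)$ blow-ups over each $\xi\in P$, taking closures of the centres. We get a projective model with codimension two points $\eta_\xi$ whose local rings are the $R_\xi$. No element of $\Sigma$ is centred at an $\eta_\xi$. So, by further blow-ups that are isomorphisms at the $\eta_\xi$, we obtain a log resolution $h\colon Y'\to X$ of $(X,\Delta)$ on which all elements of $\Sigma$ are divisors. Since $J(\xi)\geq1$, the only $h$-exceptional divisor through $\eta_\xi$ is $e_\xi$.

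The elements of $\Sigma$ have log discrepancy in $(0,1]$, and the other $h$-exceptional divisors have positive log discrepancy. So we can write
\[
K_{Y'}+\Gamma=h^*(K_X+\Delta)+F,
\]
where $\Gamma$ is a boundary with simple normal crossing support, and $F$ is an effective divisor whose components are exactly the $h$-exceptional divisors that are not in $\Sigma$. By~\ref{say:mmp}(b), an MMP over $X$ ends with a $\QQ$-factorial variety $\rho\colon X'\to X$ on which $F$ is contracted. Every curve contracted in this MMP is $F$-negative, and so lies in the transform of $\Supp F$. Hence $Y'\setminus\Supp F$ embeds in $X'$. Let $\Delta'$ be the transform of $\Gamma$. Then $K_{X'}+\Delta'=\rho^*(K_X+\Delta)$, the pair $(X',\Delta')$ is plt, and the following hold.
\begin{enumerate}[(i)]
\item The $\rho$-exceptional divisors are the elements of $\Sigma$.
\item Each $R_\xi$ is the local ring of a point of $X'$.
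\item The morphism $\rho$ is an isomorphism over every point of $W$.
\end{enumerate}
To see~(iii), recall that $X$ is $\QQ$-factorial, so that the exceptional locus of $\rho$ is the union of the divisors in $\Sigma$. Their centres on $X$ have codimension at least two and do not lie in $W$. The points of $W$ have codimension two, so none of them is in the closure of such a centre.

\smallskip
\textsc{Step 3.} We check that $f$ is algebraically stable on $X'$.

By (ii), (iii) and~\eqref{eq:local}, the map $f\colon X'\dashrightarrow X'$ is defined at the centre of every settled valuation. It is also defined at every codimension one point. By Lemma~\ref{lem:criterion}, it is enough to show that, for each prime divisor $E\subset X'$, the valuation $fE$ is either settled or a divisor of $X'$.

Suppose first that $E$ is a divisor of $X$, or lies in the forward orbit of a contracted divisor. Then $fE$ is again of one of these two kinds. By the definition of $\Sigma$, it is settled or a divisor of $X'$.

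It remains to treat $E=e_\xi$. Let $\xi'=g(\xi)$. By~\eqref{eq:local}, the valuation $fe_\xi$ is non-negative on $R_{\xi'}$. By~\eqref{eq:shift}, it is positive on $x'$. So its centre in the two-dimensional regular local ring $R_{\xi'}$ is either the maximal ideal or the ideal $(x')$. In the first case $fe_\xi$ is settled. In the second, $fe_\xi=e_{\xi'}$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By~\ref{say:mmp}(a), in proving~(1) we may assume that $(X,\Delta)$ is $\QQ$-factorial and dlt. Since $\reg(X,\Delta)\leq0$, the components of $\lfloor\Delta\rfloor$ are disjoint, and the pair is plt. These components are the only valuations of log discrepancy zero, so $f$ permutes them. The set $\cV=\{A_{X,\Delta}\leq1\}$ is $f$-invariant, and it contains the prime divisors of $X$ because $\Delta$ is effective. Now~(1) follows from Theorem~\ref{thm:stable}.

By the projection formula, $\deg_H(f^n)=\deg_{\rho^*H}(f^n)$. So Lemma~\ref{lem:consequences} gives~(2), and shows that $\lambda_1(f)$ is an algebraic integer. For $\lambda_{d-1}(f)$, apply the same argument to $f^{-1}$.
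\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Pd}]
By inversion of adjunction \cite[Theorem~5.50]{KM98}, the CY pair $(\PP^d,D)$ is plt. Its discrepancies are integers, so it is canonical. Hence $f$ is volume preserving by \cite[Proposition~2.6]{ACM23}, and Theorem~A applies.
\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

We first show that assumption~(ii) implies assumption~(i).

\begin{lem}\label{lem:psef}
Let $Y$ be a smooth rationally connected variety, and $D\subset Y$ a smooth prime divisor that is not uniruled. Then $K_Y+D$ is pseudo-effective.
\end{lem}

\begin{proof}
Suppose not. By~\ref{say:mmp}(c), a $(K_Y+D)$-MMP ends with a Mori fibre space. Let $\varphi\colon X\to T$ be any extremal contraction in this MMP, including the last one, such that $D$ is still a divisor $D_X$ on $X$. Then $(X,D_X)$ is plt, so $D_X$ is normal. By adjunction, $-(K_{D_X}+\mathrm{Diff})$ is $\varphi$-ample, where $\mathrm{Diff}\geq0$ is the different. If the general fibre of $D_X\to\varphi(D_X)$ had positive dimension, it would be uniruled by~\cite{MM86}, and so would $D$. Hence $\varphi|_{D_X}$ is generically finite.

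It follows that $D$ is never contracted, and that the general fibre $\ell$ of the final Mori fibre space $X\to T$ is a rational curve with $D_X\cdot\ell>0$. Since $(K_X+D_X)\cdot\ell<0$, we have $D_X\cdot\ell=1$. So $D$ is birational to the rationally connected variety $T$, a contradiction.
\end{proof}

The map $f$ in Theorem~B need not be crepant for $(Y,D)$. We correct the log discrepancy by Nakayama's asymptotic order of vanishing \cite[Chapter~III, \S\S1 and~5]{Nak04}. For a pseudo-effective $\QQ$-Cartier divisor $L$ on a normal projective variety $X$ and a valuation $v$, this is a number $\sigma_v(L)\geq0$, computed by pulling back $L$ to a resolution on which $v$ is a divisor. We use two of its properties.
\begin{itemize}
\item If $p\colon V\to X$ is a resolution and $E$ is effective and $p$-exceptional, then
\[
\sigma_v(p^*L+E)=\sigma_v(L)+v(E).
\]
\item If $X$ is $\QQ$-factorial and $L$ lies in the closure of the movable cone, then $\sigma_E(L)=0$ for every prime divisor $E\subset X$.
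\end{itemize}
For a pair $(X,\Delta)$ with $K_X+\Delta$ pseudo-effective, set
\[
\widehat A_{X,\Delta}(v)=A_{X,\Delta}(v)+\sigma_v(K_X+\Delta).
\]

\begin{lem}\label{lem:hat}
Let $p\colon V\to X$ be a resolution, and suppose that $K_V+\Delta_V=p^*(K_X+\Delta)+E$, with $E$ effective and $p$-exceptional. Then $\widehat A_{V,\Delta_V}=\widehat A_{X,\Delta}$. Here $\Delta_V$ may have negative coefficients.
\end{lem}

\begin{proof}
In passing from $X$ to $V$, the first summand of $\widehat A(v)$ decreases by $v(E)$ and the second increases by $v(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Lemma~\ref{lem:psef}, we may assume that $K_Y+D$ is pseudo-effective. Write $\widehat A=\widehat A_{Y,D}$.

We claim that $\widehat A$ is $f$-invariant. Let $p$ and $q=f\circ p$ be the projections from a resolution $V$ of the graph of $f$. Since $f$ preserves $D$, the strict transforms of $D$ by $p$ and by $q$ are the same divisor $D_V$. Since $D$ is smooth, the pair $(Y,D)$ is canonical. So Lemma~\ref{lem:hat} applies to $(V,D_V)$ with both $p$ and $q$, and it gives
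\[
\widehat A(v)=\widehat A_{V,D_V}(v)=\widehat A(fv).
\]

By~\ref{say:mmp}(c), finitely many steps of a $(K_Y+D)$-MMP lead to a $\QQ$-factorial plt pair $(X,\Delta)$ such that $K_X+\Delta$ lies in the closure of the movable cone. On a common resolution, the pull-back of $K_Y+D$ is the sum of the pull-back of $K_X+\Delta$ and an effective divisor that is exceptional over $X$. So Lemma~\ref{lem:hat} gives $\widehat A=\widehat A_{X,\Delta}$. Therefore
\[
A_{X,\Delta}(v)\leq\widehat A(v),\quad\text{with equality if $v$ is a prime divisor of $X$.}
\]

It follows that the valuations with $\widehat A=0$ are exactly the components of $\lfloor\Delta\rfloor$, so that $f$ preserves $\lfloor\Delta\rfloor$. It also follows that $\cV=\{\widehat A\leq1\}$ satisfies the three conditions of Paragraph~\ref{say:setting}. Theorem~\ref{thm:stable} gives a $\QQ$-factorial plt pair $(X',\Delta')$ on which $f$ is algebraically stable. In particular, $X'$ is klt. The remaining assertions follow from Lemma~\ref{lem:consequences}(3), applied to stable models of $f$ and $f^{-1}$, and from the birational invariance of degree growth.
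\end{proof}

\section{Proof of Theorem~C}\label{sec:C}

When two poles meet, the chains of Section~\ref{sec:val} are replaced by two-dimensional families of valuations. An orbit can then spiral outwards, taking longer and longer to complete each turn. We construct such an orbit on a threefold, and show that the degrees detect it.

\begin{say}[The map]\label{say:map}
Let $C$ be a smooth projective curve and $o\in C$ a point. Choose $s,t\in\CC(C)$ that have a simple zero at $o$, and whose divisors have no other point in common. By looking at their poles, we see that $s$ and $t$ are multiplicatively independent. Set
\[
P(y)=\frac{t^2(y-1)^3}{(y-t)^3},\qquad Q(x)=\frac{(x-1)^4}{s\,(x-s^{-1})^3(x-s)}.
\]
Note that
\begin{equation}\label{eq:values}
P(0)=t^{-1},\quad P(\infty)=t^2,\quad Q(0)=s,\quad Q(\infty)=s^{-1}.
\end{equation}
Let $X=\PP^1_x\times\PP^1_y\times C$. Let $f\in\Bir(X)$ be the map over $C$ whose iterates $x_n=(f^n)^*x$ and $y_n=(f^n)^*y$ satisfy
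\[
x_{n+1}=x_n\,P(y_n),\qquad y_{n+1}=y_n\,Q(x_{n+1}).
\]
It preserves $\frac{dx}{x}\wedge\frac{dy}{y}\wedge\theta$ for every rational $1$-form $\theta$ on $C$. We denote by $D_0$ the sum of the four divisors $x=0,\infty$ and $y=0,\infty$.

For $z\in C$, let $\ord_z$ be the order along the fibre of $X$ over $z$, and set
\[
a_n(z)=\ord_zx_n,\qquad b_n(z)=\ord_zy_n.
\]
We write $m^+=\max(m,0)$.
\end{say}

\begin{lem}\label{lem:spiral}
The sequence
\[
e_n=\sum_{z\in C}\bigl(a_{n+1}(z)^+-a_n(z)^+\bigr)
\]
is bounded and not eventually periodic.
\end{lem}

\begin{proof}
Fix $z$ and a local parameter $\tau$ at $z$, and drop $z$ from the notation. The restrictions of $x_n\tau^{-a_n}$ and $y_n\tau^{-b_n}$ to the fibre are algebraically independent over $\CC$. This holds for $n=0$, and each half of the recursion multiplies one of the two restrictions by a nonzero rational function of the other. Hence
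\[
\ord_z(y_n-\gamma)=\min(b_n,\ord_z\gamma)\qquad\text{for all }\gamma\in\CC(C)^*,
\]
and similarly for $x_n$.

Suppose that $z\neq o$. If $t$ is a unit at $z$, then $a_n=0$ for all $n$. At the finitely many other points $s$ is a unit, so $b_n=0$ and $a_n=na_1$. Thus the points $z\neq o$ contribute a constant to $e_n$.

For $z=o$ we get $a_{n+1}=a_n+u(b_n)$ and $b_{n+1}=b_n+u'(a_{n+1})$, where
\[
u(b)=\begin{cases}\ \ 2&\text{if }b\leq0,\\-1&\text{if }b\geq1,\end{cases}
\qquad
u'(a)=\begin{cases}-1&\text{if }a\leq-1,\\\ \ 2&\text{if }a=0,\\\ \ 1&\text{if }a\geq1.\end{cases}
\]
In particular $e_n$ is bounded. The sequence $(a_n,b_n)$ begins with
\begin{gather*}
(0,0),\ (2,1),\ (1,2),\ (0,4),\ (-1,3),\ (-2,2),\\
(-3,1),\ (-4,0),\ (-2,-1),\ (0,1),\ (-1,0),\ (1,1).
\end{gather*}
From a point $(m,1)$, with $m$ odd and positive, it continues as follows, where each arrow shows the number of steps:
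\[
(m,1)\xrightarrow{\ m\ }(0,m+2)\xrightarrow{\,m+2\,}(-m-2,0)\xrightarrow{\frac{m+1}{2}}\Bigl(-1,-\tfrac{m+1}{2}\Bigr)\xrightarrow{\frac{m+3}{2}}(m+2,1).
\]
So it passes through $(m,1)$ for every odd $m>0$. The difference $a_{n+1}^+-a_n^+$ equals $-1$ along the first arrow and $0$ along the second. Hence $e_n$ has arbitrarily long runs of two different values, and it is not eventually periodic.
\end{proof}

Let $H_x$, $H_y$ and $H_C$ be the pull-backs of a point from the three factors of $X$. For $\varphi\in\CC(X)^*$, let $h(\varphi)$ be the degree of $\varphi$ on a general curve $\{\mathrm{pt}\}\times C$, so that
\begin{equation}\label{eq:h}
h(\varphi)=\sum_{E\subset X}(\ord_E\varphi)^+\,(E\cdot H_x\cdot H_y).
\end{equation}
The next lemma counts zeros in the manner of Halburd~\cite{Hal17}.

\begin{lem}\label{lem:count}
For all $n\geq0$, we have $h(x_{n+1})-h(x_n)-3h(y_n)=e_n$.
\end{lem}

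\begin{proof}
Let $E\subset X$ be a prime divisor that dominates $C$ and is not contained in $D_0$. The nonzero elements of $\CC(C)$ are units along $E$. We claim that
\begin{equation}\label{eq:nocancel}
(\ord_Ex_{n+1})^+=(\ord_Ex_n)^++3\,\bigl(\ord_E(y_n-1)\bigr)^+.
\end{equation}

Consider the factors $P(y_0),Q(x_1),P(y_1),Q(x_2),\dots$ in this order. We show that at most one of them fails to be a unit along $E$. Up to the first failure, all the $x_i$ and $y_i$ are units.

Suppose that the first failure is $P(y_m)$, so that $y_m|_E$ equals $1$ or $t$. Then $x_{m+1}|_E$ equals $0$ or $\infty$, respectively. By~\eqref{eq:values} and induction on $k\geq1$, the function $x_{m+k}$ keeps this value on $E$, and $y_{m+k}|_E$ equals $s^k$ or $ts^{-k}$, respectively. Indeed, these values differ from $1$ and $t$, so all later factors are units.

Suppose instead that the first failure is $Q(x_m)$, so that $x_m|_E$ equals $1$ or $s^{\pm1}$. In the same way, the later values $x_{m+k}|_E$ are $t^{-k}$ or $s^{\pm1}t^{2k}$. They differ from $1$, $s$ and $s^{-1}$, and again all later factors are units.

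If $P(y_n)$ is a unit along $E$, then $y_n-1$ does not vanish on $E$, and~\eqref{eq:nocancel} is clear. If it is not, then $x_n$ is a unit, and~\eqref{eq:nocancel} follows from the formula for $P$. This proves the claim.

We now apply~\eqref{eq:h} to $x_{n+1}$, $x_n$ and $y_n-1$. The components of $D_0$ have $E\cdot H_x\cdot H_y=0$. The fibres over $C$ have $E\cdot H_x\cdot H_y=1$, and $y_n-1$ vanishes on none of them, because $\ord_z(y_n-1)=\min(b_n(z),0)$. Since $h(y_n-1)=h(y_n)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~C]
A linear recurrent sequence that takes finitely many values is eventually periodic. So, by Lemmas~\ref{lem:spiral} and~\ref{lem:count}, the sequences $h(x_n)$ and $h(y_n)$ are not both linear recurrent.

Let $H=\alpha H_x+\beta H_y+\gamma H_C$. Then $\deg_H(f^n)$ is a cubic form in $\alpha,\beta,\gamma$. The coefficients of $\alpha^2\beta$ and $\alpha\beta^2$ are $2h(x_n)$ and $2h(y_n)$. Each coefficient of a cubic form is a fixed linear combination of its values at finitely many triples of positive integers. Hence there is such a triple for which $\deg_H(f^n)$ is not linear recurrent, and the corresponding divisor $H$ is ample.

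If $C$ is an elliptic curve, then $(X,D_0)$ is a CY pair of regularity one. If $C=\PP^1$, then adding two fibres to $D_0$ gives a CY pair of regularity two. In both cases $f$ is volume preserving.

For general $d$ and $r$, we take the product with a CY pair $(F,D_F)$ of dimension $d-3$. If $r\leq d-2$, we take $C$ elliptic, and $F$ the product of $d-r-2$ elliptic curves and $r-1$ copies of $(\PP^1,0+\infty)$. If $r=d-1$, we take $C=\PP^1$ and $(F,D_F)=(\PP^1,0+\infty)^{d-3}$. For an ample divisor $L$ on $F$, the degree of $f^n\times\mathrm{id}$ with respect to $H+L$ is
\[
\binom{d-1}{2}L^{d-3}\deg_H(f^n)+\binom{d-1}{3}L^{d-3}H^3,
\]
which is not linear recurrent. The last assertion of the theorem follows from Lemma~\ref{lem:consequences}(2).
\end{proof}

\end{document}
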